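\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\Sx}{\mathbb S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Strong solutions for Muller's ratchet with compensatory mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The type frequencies in Muller's ratchet with compensatory mutations obey an infinite system of stochastic differential equations, with one Brownian motion for each pair of types. Pfaffelhuber, Staab and Wakolbinger proved weak existence and uniqueness for initial states with an exponential moment. They left strong uniqueness open, even without mutation and selection. We prove strong existence and pathwise uniqueness for all values of the parameters, provided the initial frequencies satisfy $\sum_k x_k\,k\log^{1+\delta}k<\infty$ for some $\delta>0$. For weak existence and uniqueness, a first moment suffices. The power of $k$ in the strong result cannot be lowered: without mutation and selection, and for $x_k\sim Ck^{-q}$, pathwise uniqueness holds if $q>2$ and fails if $1<q<2$. The method also gives pathwise uniqueness for a class of finite-dimensional square-root diffusions with attainable boundary.
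\end{abstract}

\section{Introduction and outline}

The subject of this paper is the infinite system of Wright--Fisher equations
\begin{equation}\label{SDE}\tag{$*$}
dX_k=b_k(X)\,dt+\sum_{\ell\ne k}\sqrt{\frac1N X_kX_\ell}\;dW_{k\ell},\qquad k=0,1,2,\dots,
\end{equation}
for a probability vector $X=(X_0,X_1,\dots)$, with drift
\[
b_k(x)=\alpha\Big(\sum_{\ell\ge0}(\ell-k)x_\ell\Big)x_k+\lambda(x_{k-1}-x_k)+\gamma\big((k+1)x_{k+1}-kx_k\big),\qquad x_{-1}:=0 .
\]
The $W_{k\ell}$ with $k>\ell$ are independent Brownian motions, and $W_{\ell k}=-W_{k\ell}$. One thinks of $X_k$ as the proportion of individuals with $k$ deleterious mutations in a population of size $N\in(0,\infty)$. Each mutation costs $\alpha\ge0$ in fitness and is compensated at rate $\gamma\ge0$, and new mutations arrive at rate $\lambda\ge0$. The noise $W_{k\ell}$ drives the resampling between types $k$ and $\ell$.

Pfaffelhuber, Staab and Wakolbinger (2012), cited below as [PSW], show in their Theorem~1 that \eqref{SDE} has a unique weak solution if $X(0)$ has an exponential moment. We ask whether the noise determines the path of $X$, and not only its law.

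Theorem~\ref{T1} says that it does, under a condition only slightly stronger than a first moment. Theorem~\ref{T2} shows that the answer can be negative for initial states having all moments of order less than one. Theorem~\ref{T3} records what the method gives in finite dimensions. Section~\ref{shist} reviews earlier work, and Section~\ref{sres} states the results. They are proved in Sections~\ref{sp1}, \ref{sp2} and \ref{sp3}. The main tool for uniqueness is Proposition~\ref{Pcrit}.

\section{History and background of the problem}\label{shist}

The ratchet, which is the case $\gamma=0$, goes back to Muller (1964) and Haigh (1978). The existence and uniqueness theorem of [PSW] rests on a change of measure in the spirit of Ethier and Shiga (2000). For $\gamma=0$, Audiffren and Pardoux (2013) obtain a unique weak solution from a moment of order $2+\delta$. Later work on the diffusion, such as Mariani, Pardoux and Velleret (2020) and Heinzel, Pfaffelhuber and Wakolbinger (2026), builds on these results. We know of no weaker sufficient condition in the literature.

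Strong solutions are known for related systems in which the noise is written differently: in triangular form in Shiga and Shimizu (1980), and as a white noise in Dawson and Li (2012). Pathwise uniqueness depends on the form of the noise, so these results do not transfer. Remark~3.6 of [PSW] notes that strong uniqueness for \eqref{SDE} is unknown even if $\alpha=\lambda=\gamma=0$.

The difficulty is already present for finitely many types. The argument of Yamada and Watanabe (1971) needs the noise coefficient of each coordinate to depend on that coordinate only. For pairwise noise on a finite-dimensional simplex, Guasoni and Mayerhofer (2026) obtain pathwise uniqueness if the drift keeps the solution off the boundary, if there is no drift, or if there are two types. They leave the case of a general inward drift unresolved. For the ratchet the boundary cannot be avoided, since a click is a visit to it. A closely related system is
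\begin{equation}\label{ABBP}
dX_k=b_k(X)\,dt+\sqrt{\gamma_k(X)X_k}\,dW_k,\qquad k=1,\dots,d,
\end{equation}
with general coefficients $b_k$ and $\gamma_k$. Athreya, Barlow, Bass and Perkins (2002) proved uniqueness in law for it, and DeBlassie (2004) asked about pathwise uniqueness. Xiong and Xu (2026) give a partial answer, for cyclically catalytic systems whose drift is sufficiently strong at the boundary.

In infinite dimensions, square-root noise may destroy pathwise uniqueness. For stochastic heat equations this was shown by Mueller, Mytnik and Perkins (2014) for signed solutions, and in the preprint arXiv:2612.17220 for the density of super-Brownian motion.

\section{Results}\label{sres}

\subsection{Existence and uniqueness}

\begin{definition}[Simplex and weights]
Let $\Sx$ be the set of probability vectors on $\mathbb N_0$, and put $\ip x\varphi=\sum_kx_k\varphi(k)$. The mean and the variance of $x\in\Sx$ are $\kappa_1(x)$ and $\kappa_2(x)$. A \emph{weight} is a nondecreasing function $\varphi:\mathbb N_0\to[1,\infty)$ with $\sup_k\varphi(k+1)/\varphi(k)<\infty$.
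\end{definition}

\begin{definition}[Solutions]
Consider a filtered probability space which satisfies the usual conditions and carries the Brownian motions $W=(W_{k\ell})$. A \emph{solution} is an adapted $\Sx$-valued process with continuous coordinates that satisfies \eqref{SDE}. If $\alpha>0$, this includes that $\kappa_1(X)$ is locally integrable in time. If $\alpha=0$, the selection term is omitted. A solution is \emph{strong} if it is adapted to the completed filtration of $W$. \emph{Pathwise uniqueness} holds from $x$ if any two solutions started in $x$, with the same filtration and the same $W$, are indistinguishable.
\end{definition}

\begin{theorem}[Strong well-posedness]\label{T1}
Let $N\in(0,\infty)$, $\alpha,\lambda,\gamma\in[0,\infty)$ and $x\in\Sx$.
\begin{enumerate}
\item[(a)] If $\kappa_1(x)<\infty$, then \eqref{SDE} has a solution started in $x$, and its law is unique. For every weight $\varphi$ with $\ip x\varphi<\infty$, the paths are almost surely continuous in the norm $\sum_k\varphi(k)|x_k|$.
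\item[(b)] If
\begin{equation}\label{mom}
\sum_{k\ge1}x_k\,k(\log k)^{1+\delta}<\infty\qquad\text{for some }\delta>0,
\end{equation}
then pathwise uniqueness holds from $x$, and the solution is strong.
\end{enumerate}
\end{theorem}

\begin{remark}[Connection to previous work]
With $\varphi(k)=e^{\xi k}$, part (a) gives Theorem~1 of [PSW]. With $\varphi(k)=(k+1)^{2+\delta}$ and $\gamma=0$, it gives the result of Audiffren and Pardoux (2013). Part (b) shows that the solutions in both papers are strong and pathwise unique.
\end{remark}

\begin{remark}[Strategy of the proof of Theorem~\ref{T1}]
For two solutions $X$ and $Y$, the difference $X_k-Y_k$ may have local time at zero, in contrast to the one-dimensional case. This local time is fed by the squared Hellinger distance $H=\sum_k(\sqrt{X_k}-\sqrt{Y_k})^2$. Let $R$ be the running maximum of a weighted $\ell^1$-distance between $X$ and $Y$, started at a level $\eps$. We bound each of $\log(R/\eps)$ and $\int H/R^2\,dt$ in terms of the other. For suitable weights the product of the two constants is less than one. Then $\log(R/\eps)=o(\log(1/\eps))$ in mean, which forces $X=Y$.

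Smoothing the absolute value and exploiting a logarithmic divergence are ideas of Yamada and Watanabe (1971). Square-root coordinates were used for pathwise uniqueness by Swart (2002). The calculus with a running maximum is that of Az\'ema and Yor (1979).
\end{remark}

\subsection{Initial states with heavy tails}

For $\alpha=0$, weak existence and uniqueness hold from every point of $\Sx$; see Section~\ref{ssweak}. Pathwise uniqueness does not.

\begin{theorem}[Failure of pathwise uniqueness]\label{T2}
Let $N\in(0,\infty)$ and $\alpha=\lambda=\gamma=0$. Let $x\in\Sx$ satisfy $x_k\sim Ck^{-q}$ as $k\to\infty$, where $C>0$ and $1<q<2$. Then pathwise uniqueness fails from $x$.
\end{theorem}

\begin{remark}[The critical exponent]
For $q>2$, Theorem~\ref{T1}(b) applies, so the transition takes place at $q=2$. In particular, \eqref{mom} cannot be replaced by a moment of any order less than one. We do not settle the case $q=2$, nor whether the logarithm in \eqref{mom} can be dropped.
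\end{remark}

\subsection{Finitely many types}

\begin{theorem}[Square-root diffusions]\label{T3}
Let $E\subseteq[0,\infty)^d$. For $k=1,\dots,d$, let $b_k:E\to\mathbb R$ and $g_k:E\to\mathbb R^n$ be locally Lipschitz as functions of $(\sqrt{x_1},\dots,\sqrt{x_d})$. Assume that $g_k(x)\ne0$ whenever $x\in E$ and $x_k=0$. Then pathwise uniqueness holds among $E$-valued solutions of
\[
dX_k=b_k(X)\,dt+\sqrt{X_k}\;g_k(X)\cdot dW,\qquad k=1,\dots,d,
\]
where $W$ is an $n$-dimensional Brownian motion.
\end{theorem}

\begin{remark}[Examples]
Theorem~\ref{T3} answers DeBlassie's question about \eqref{ABBP} for locally Lipschitz $b_k$ and $\gamma_k>0$. It also covers the pairwise noise $\sum_{\ell\ne k}\sqrt{\Pi_{k\ell}X_kX_\ell}\,dW_{k\ell}$ on the closed simplex, with constants $\Pi_{k\ell}=\Pi_{\ell k}>0$ and any Lipschitz drift. For this class, pathwise uniqueness therefore holds without the non-attainment condition of Guasoni and Mayerhofer (2026).
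\end{remark}

\section{Proof of Theorem~\ref{T1}}\label{sp1}

Section~\ref{ssweak} proves part (a). Section~\ref{sscrit} gives a criterion for two processes to coincide. Its least obvious hypothesis is verified in Section~\ref{sssched}, and part (b) follows in Section~\ref{ssend}.

\begin{remark}[Notation]
Passing to $X(Nt)$ and $W(Nt)/\sqrt N$ and rescaling $\alpha,\lambda,\gamma$, we assume from now on that $N=1$. We write $[U]$ for the quadratic variation of $U$, $[U]'$ for its time derivative, and $\mathcal E(U)=\exp(U-[U]/2)$. Constants $C$ may change from line to line. For two vectors or processes $X,Y$ with nonnegative coordinates, put
\[
Z_k=X_k-Y_k,\qquad S_k=X_k+Y_k,\qquad H_k=(\sqrt{X_k}-\sqrt{Y_k})^2,\qquad H=\sum_kH_k .
\]
Since $Z_k^2=H_k(\sqrt{X_k}+\sqrt{Y_k})^2$, we have
\begin{equation}\label{elem}
S_kH_k\le Z_k^2\le2S_kH_k .
\end{equation}
\end{remark}

\subsection{Moments and weak solutions}\label{ssweak}

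The truncation and the covariance inequality in the next proof come from Lemma~4.5 of [PSW]. What we add is that a moment of the initial state yields a time-integrated moment of twice the order.

\begin{lemma}[Bounds on moments]\label{Lmom}
Let $\varphi$ be a weight, and let $X$ be a solution started in $x$ with $\ip x\varphi<\infty$. Almost surely, for all $T$, the series $\ip{X(t)}\varphi$ converges uniformly on $[0,T]$, and $\int_0^T\ip{X(t)}{\varphi^2}\,dt<\infty$.
\end{lemma}

\begin{proof}
Let $\varphi_n(k)=\varphi(k\wedge n)$. Then $F_n=\ip X{\varphi_n}$ is an affine function of finitely many coordinates. Selection contributes to its drift $-\alpha$ times the covariance of $k$ and $\varphi_n(k)$ under $X$. This is at most $0$, since both functions are nondecreasing. Compensation also contributes at most $0$. Mutation contributes at most $CF_n$, with $C$ independent of $n$. The martingale part is
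\begin{equation}\label{mart}
\sum_{k>\ell}\int(\varphi_n(k)-\varphi_n(\ell))\sqrt{X_kX_\ell}\,dW_{k\ell},\qquad\text{so that}\quad[F_n]'=\ip X{\varphi_n^2}-F_n^2 .
\end{equation}
Thus $e^{-Ct}F_n$ is a nonnegative supermartingale. The maximal inequality and monotone convergence give $\sup_{t\le T}\ip{X(t)}\varphi<\infty$ almost surely.

Choose $n_1<n_2<\cdots$ with $\sum_{k\ge n_j}x_k\varphi(k)\le2^{-j}$, and put $g(k)=1+\#\{j:n_j\le k\}$. Then $g\varphi$ is a weight with $\ip x{g\varphi}<\infty$. Hence $\ip X{g\varphi}$ is bounded on $[0,T]$. As $g(k)\to\infty$, this proves uniform convergence.

Finally, let $r>\ip x\varphi$ and $\tau=T\wedge\inf\{t:\ip{X(t)}\varphi\ge r\}$. It\^o's formula for $(r-F_n)^2$ gives $\E[F_n]_\tau\le r^2+2Cr^2T$. By \eqref{mart} and monotone convergence, $\E\int_0^\tau\ip X{\varphi^2}dt<\infty$. Almost surely, $\tau=T$ for all large $r$.
\end{proof}

We use the following classical fact: \emph{for $\alpha=0$ and every $x\in\Sx$, the system \eqref{SDE} has a solution started in $x$, and its law is unique.} Indeed, the martingale problem of the neutral Fleming--Viot process is well posed [Dawson (1993), Theorem~5.4.1]. It is equivalent to \eqref{SDE} by martingale representation [Da~Prato and Zabczyk (1992), Theorem~8.2]. See also Section~4.3 of [PSW].

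\begin{proof}[Proof of Theorem~\ref{T1}(a)]
Continuity of the paths follows from Lemma~\ref{Lmom}. For the rest we follow the change of measure of [PSW].

Let $X$ be any solution started in $x$. Lemma~\ref{Lmom} with $\varphi(k)=k+1$ allows us to let $n\to\infty$ in the equation for $F_n$, by dominated convergence. This gives
\begin{equation}\label{kappa}
\kappa_1(X(t))=\kappa_1(x)+\int_0^t\big(\lambda-\gamma\kappa_1(X)-\alpha\kappa_2(X)\big)ds+U_t,
\end{equation}
where $U=\sum_{k>\ell}\int(k-\ell)\sqrt{X_kX_\ell}\,dW_{k\ell}$ and $[U]'=\kappa_2(X)$. By Girsanov's theorem, a change of measure with density $\mathcal E(\beta U)$ turns the selection coefficient $\alpha$ into $\alpha-\beta$.

\emph{Step 1: Existence.} Start from the neutral solution, realized on the path space of $(X,W)$. By \eqref{kappa}, $U_t\ge-\kappa_1(x)-\lambda t$. So $\mathcal E(-\alpha U)$ is bounded on bounded time intervals, and is a martingale. The resulting consistent family of laws defines a solution with selection coefficient $\alpha$.

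\emph{Step 2: Uniqueness.} Let $X$ be a solution with selection coefficient $\alpha$, and let $\tau_n=n\wedge\inf\{t:[U]_t\ge n\}$. Then $\tau_n\to\infty$ by Lemma~\ref{Lmom}. Under $\mathcal E(\alpha U)_{\tau_n}\cdot\PP$, the process solves the neutral system up to time $\tau_n$. It can be continued from $X(\tau_n)$ to a neutral solution for all times, so the law of the stopped path under this measure is unique. By \eqref{kappa}, the density is a positive functional of the stopped path. Hence the law of the stopped path under $\PP$ is unique as well. Now let $n\to\infty$.
\end{proof}

\subsection{A criterion for pathwise uniqueness}\label{sscrit}

In this subsection $k$ runs through a finite or countable set. The $X_k$ and $Y_k$ are arbitrary nonnegative continuous It\^o processes with $X(0)=Y(0)$, and $\tau\le1$ is a stopping time. Let $\beta_k$ be the drift of $Z_k$, let $\mu_k$ be the drift of $S_k$, and put
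\[
Q_k=\int(S_k\,dZ_k-Z_k\,dS_k)=2\int(Y_k\,dX_k-X_k\,dY_k).
\]

\begin{definition}[Schedule]
A \emph{schedule} consists of a finite set of indices and, for each $k$ in this set, $[0,\infty]$-valued stopping times $0=\sigma_{k,0}\le\sigma_{k,0}'\le\sigma_{k,1}\le\sigma'_{k,1}\le\cdots$ that tend to infinity. The index $k$ is \emph{active} during $\bigcup_i[\sigma_{k,i},\sigma'_{k,i})$. Indices outside the finite set are never active. We write $\chi_k(t)$ for the indicator that $k$ is active at time $t$.
\end{definition}

\begin{proposition}[Coincidence criterion]\label{Pcrit}
Let $M\ge1$, $\omega\in(0,1]$ and $a_k\ge1$ be constants, and let $L$ be a finite set of indices. Put $c=1/(20M^2)$, and let $\omega_k=\omega$ for $k\in L$ and $\omega_k=1$ otherwise. Let $V\ge0$ be a process such that $\int_0^\tau V\,dt$ is bounded by a constant. Assume that on $[0,\tau]$:
\begin{enumerate}
\item[(A)] $[X_k]'+[Y_k]'\le MS_k$ and $[Q_k]'\le M(S_kZ_k^2+S_k^3H)$ for all $k$, and $H_k\le M([Z_k]'+S_kH)$ for $k\notin L$;
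\item[(B)] $\sum_k|\beta_k|\le\sqrt{VH}$ and $\sum_ka_k\mu_k^+\le V$;
\item[(C)] $\sum_k1/a_k\le c$, $\ \sum_k\omega_ka_kS_k\le c$, and $S_k\ge\omega$ for $k\in L$.
\end{enumerate}
Assume further that along some sequence $\eps\to0$ there are schedules with
\begin{gather}
\frac1\eps\sup_{t\le\tau}\sum_k(1-\chi_k(t))S_k(t)\longrightarrow0\quad\text{in probability},\label{D1}\\
\E\sum_k\bigg(a_k\int_0^\tau\chi_k\,dt+\Big(a_k+\frac1\eps\Big)\sum_{i\ge1:\,\sigma_{k,i}\le\tau}S_k(\sigma_{k,i})\bigg)=o\Big(\log\frac1\eps\Big).\label{D2}
\end{gather}
Then $X=Y$ on $[0,\tau]$ almost surely.
\end{proposition}

\begin{proof}
By (C), the series $D=\sum_k\omega_k|Z_k|$ converges uniformly on $[0,\tau]$, so $D$ is continuous. Also $D\le1$, and $H$ is bounded. For $\eps<1$ put
\[
R_t=\eps\vee\sup_{s\le t}D_s,\qquad\Lambda_t=\log\frac{R_t}\eps,\qquad\Gamma=\int_0^\tau\frac H{R^2}\,dt,\qquad m=\log\frac1\eps .
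\]
Then $0\le\Lambda\le m$ and $\E\Gamma<\infty$, and $d\Lambda$ is carried by the set $\{D=R\}$. Constants $C$ do not depend on $\eps$. By (B) and the inequality $\sqrt{VH}/R\le V/c+cH/R^2$,
\begin{equation}\label{drift}
\int_0^\tau\sum_k\frac{|\beta_k|}R\,dt\le C+c\,\Gamma .
\end{equation}
All local martingales below have bounded quadratic variation on $[0,\tau]$, by (A) and (C).

\emph{Step 1: A bound for $\Gamma$ in terms of $\Lambda$.} We have
\[
d\Big(\frac{Z_k^2}{R^2}\Big)=\frac{2Z_k\,dZ_k+d[Z_k]}{R^2}-2\frac{Z_k^2}{R^2}\,d\Lambda .
\]
Take expectations and sum over $k\notin L$. Since $\sum_{k\notin L}Z_k^2\le R^2$, \eqref{drift} gives
\[
\E\int_0^\tau\sum_{k\notin L}\frac{[Z_k]'}{R^2}\,dt\le C+2\E\Lambda_\tau+2c\,\E\Gamma .
\]
By \eqref{elem} and (C), $\sum_{k\in L}H_k\le\omega^{-3}R^2$ and $M\sum_{k\notin L}S_k\le1/2$. So (A) implies
$H\le2\omega^{-3}R^2+2M\sum_{k\notin L}[Z_k]'$.
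Hence $\E\Gamma\le C+4M\,\E\Lambda_\tau+4Mc\,\E\Gamma$. As $4Mc\le1/5$,
\begin{equation}\label{Gam}
\E\Gamma\le C+5M\,\E\Lambda_\tau .
\end{equation}

\emph{Step 2: An inequality for one coordinate.} Put
\[
y_k=Z_k/R,\qquad s_k=a_kS_k,\qquad\psi_k=\sqrt{y_k^2+s_k^2}.
\]
We drop the index $k$ for a moment, and let $\psi_\eta=\sqrt{\psi^2+\eta^2}$ for $\eta>0$. Since $dy=dZ/R-y\,d\Lambda$, It\^o's formula reads
\[
d\psi_\eta=\frac y{\psi_\eta}\frac{dZ}R+\frac s{\psi_\eta}a\,dS-\frac{y^2}{\psi_\eta}\,d\Lambda+\frac{a^2[Q]'}{2R^2\psi_\eta^3}\,dt+\frac{\eta^2([y]'+[s]')}{2\psi_\eta^3}\,dt .
\]
By (A), with $H$ still denoting the full sum,
\[
\frac{a^2[Q]'}{2R^2\psi_\eta^3}\le\frac M2\Big(a\,\frac{sy^2}{\psi_\eta^3}+\frac H{aR^2}\,\frac{s^3}{\psi_\eta^3}\Big)\le\frac M2\Big(a+\frac H{aR^2}\Big).
\]
Again by (A), the last term in It\^o's formula is at most $C_{k,\eps}\,\eta^2s(s^2+\eta^2)^{-3/2}\,dt$. This density is bounded uniformly in $\eta$, and tends to zero pointwise as $\eta\to0$.

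Integrate from $\sigma_{k,i}\wedge\tau$ to $\sigma'_{k,i}\wedge\tau$, take expectations, let $\eta\to0$ and sum over $i$. With the convention $0/0=0$, we obtain
\begin{equation}\label{one}
\E\int_0^\tau\chi_k\frac{y_k^2}{\psi_k}\,d\Lambda\le\E\sum_{i\ge0:\,\sigma_{k,i}\le\tau}\psi_k(\sigma_{k,i})+\E\int_0^\tau\chi_k\Big(\frac{|\beta_k|}R+a_k\mu_k^++\frac{Ma_k}2+\frac{MH}{2a_kR^2}\Big)dt .
\end{equation}

\emph{Step 3: A bound for $\Lambda$ in terms of $\Gamma$.} Multiply \eqref{one} by $\omega_k\le1$ and sum over $k$. We have $\psi_k(0)=a_kS_k(0)$, and $\psi_k\le(a_k+1/\eps)S_k$ at all times. By (B), (C), \eqref{D2} and \eqref{drift}, the right-hand side is at most $o(m)+\frac32Mc\,\E\Gamma$.

For the left-hand side, note that $y_k^2/\psi_k\ge\psi_k-s_k\ge|y_k|-s_k$. Let $I$ be the random variable in \eqref{D1}. On $\{D=R\}$ we have $\sum_k\omega_k|y_k|=1$, and therefore
\[
\sum_k\omega_k\chi_k\frac{y_k^2}{\psi_k}\ge1-c-(I\wedge1).
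\]
Since $\Lambda_\tau\le m$ and $\E[I\wedge1]\to0$, we conclude that
\[
(1-c)\,\E\Lambda_\tau\le o(m)+\tfrac32Mc\,\E\Gamma .
\]

\emph{Step 4: Conclusion.} Insert \eqref{Gam}. As $\frac{15}2M^2c=\frac38<1-c$, we get $\E\Lambda_\tau=o(m)$. On the event $\{\sup_{t\le\tau}D_t>0\}$, however, $\Lambda_\tau/m\to1$ as $\eps\to0$. By Fatou's lemma this event has probability zero.
\end{proof}

\subsection{Construction of a schedule}\label{sssched}

We return to \eqref{SDE}. Fix the weight $\varphi(k)=(k+1)\log^{1+\delta}(k+e)$, for which $\sum_k1/\varphi(k)<\infty$. By \eqref{D2}, keeping type $k$ active costs $a_k$ per unit of time. We therefore switch a type off when it is rare and its neighbours, from which it receives mutants, are rare too.

\begin{lemma}[Switching off rare types]\label{Lsched}
Let $X,Y$ be solutions of \eqref{SDE} with the same $W$ and a common, possibly random, initial state. Let $\tau\le1$ be a stopping time such that $\sup_{t\le\tau}\ip{S(t)}\varphi$ and $\int_0^\tau\ip S{\varphi^2}dt$ are bounded by constants. Let $a_k$ be a constant multiple of $\varphi(k)$. Then there are schedules satisfying \eqref{D1} and \eqref{D2}.
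\end{lemma}

\begin{proof}
Put $B_k=S_{k-1}+S_{k+1}$ and $u_k=S_k+(k+1)B_k$. On $[0,\tau]$ the means of $X$ and $Y$ are bounded. Hence, for a constant $C_0$,
\begin{equation}\label{uk}
b_k(X)^++b_k(Y)^+\le C_0u_k,\qquad\sum_k\varphi(k)u_k\le C\ip S{\varphi^2}.
\end{equation}
For $n\ge2$ let $\eps=n^{-1/2}$ and $h=n^{-5}$. For $k\le n$, let $\sigma_{k,0}=0$ and
\[
\sigma'_{k,i}=\inf\{t\ge\sigma_{k,i}:S_k\le h^2\text{ and }B_k\le h\},\qquad\sigma_{k,i+1}=\inf\{t\ge\sigma'_{k,i}:B_k\ge2h\}.
\]
These times tend to infinity because $B_k$ is continuous. Constants below do not depend on $n$ or $k$.

\emph{Step 1: The inactive mass.} Let $J_k=\#\{i:\sigma'_{k,i}\le\tau\}$. Over a completed inactive period $B_k$ rises by at least $h$. Over an unfinished one it falls by at most $h$. So $h(J_k-2)\le\int_0^\tau(1-\chi_k)\,dB_k$. The drift of $B_k$ is at most $Cn$, and hence $\E J_k\le Cn/h$.

Consider the right-continuous process
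\[
\Xi(t)=\sum_{k\le n}\ \sum_{i:\,\sigma'_{k,i}\le t}S_k(t\wedge\sigma_{k,i+1})=\sum_{k\le n}\Big((1-\chi_k(t))S_k(t)+\sum_{i\ge1:\,\sigma_{k,i}\le t}S_k(\sigma_{k,i})\Big).
\]
Each inactive period starts with $S_k\le h^2$. During it, $e^{-C_0t}S_k$ has drift at most $Cnh$, by \eqref{uk}. For every stopping time $\rho\le\tau$ it follows that
\[
\E\,\Xi(\rho)\le C\sum_{k\le n}\big(h^2\,\E J_k+nh\big)\le Cn^2h=Cn^{-3}.
\]
Stopping when $\Xi$ first exceeds $1/n$ gives $\PP[\sup_{t\le\tau}\Xi(t)>1/n]\le Cn^{-2}$. Moreover, $\sum_{k>n}S_k\le C/n$ on $[0,\tau]$. This proves \eqref{D1}. Since $a_k+1/\eps\le Cn^2$ for $k\le n$, the second term of \eqref{D2} is at most $C/n$.

\emph{Step 2: The active time.} Let $\eta=h^2/2$. While $k$ is active, one of the numbers $X_j,Y_j$ with $|j-k|\le1$ exceeds $\eta$. As $\varphi$ is a weight, it suffices to prove
\begin{equation}\label{occ}
\sum_k\varphi(k)\,\E\int_0^\tau1_{\{X_k>\eta\}}\,dt=o(\log n),
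\end{equation}
together with the same statement for $Y$.

Define $f$ on $[0,1]$ by $f(0)=0$ and $f'(z)=\log\frac{1+\eta}{z+\eta}$. Then $0\le f'\le C\log n$ and $f''(z)=-1/(z+\eta)$. Since $[X_k]'=X_k(1-X_k)$, It\^o's formula and \eqref{uk} give
\[
\E\int_0^\tau\frac{X_k(1-X_k)}{X_k+\eta}\,dt\le Cv_k\log n,\qquad v_k:=\E\Big[S_k(0)+\int_0^\tau u_k\,dt\Big].
\]
The $v_k$ do not depend on $n$, and $\sum_k\varphi(k)v_k<\infty$ by \eqref{uk}. Now use that $1_{\{z>\eta\}}\le2z(1-z)/(z+\eta)+2z$ and $\tau\le1$. The left-hand side of \eqref{occ}, divided by $\log n$, is thus at most
\[
\sum_k\varphi(k)\min\Big(\frac1{\log n},\,Cv_k\Big).
\]
This tends to zero by dominated convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}(b)}\label{ssend}

Let $X,Y$ be solutions started in $x$ with the same $W$. By Lemma~\ref{Lmom}, $\ip S\varphi$ is continuous and $\ip S{\varphi^2}$ is locally integrable in time. Suppose that $\sigma=\inf\{t:X(t)\ne Y(t)\}$ is finite with positive probability. On this event, $X(\sigma)=Y(\sigma)$.

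\emph{Step 1: Localization.} Let $M=2$, $c=1/80$ and $a_k=c^{-1}\varphi(k)\sum_j1/\varphi(j)$. On $\{\sigma<\infty\}$ the series $\sum_ka_kS_k(\sigma)$ converges. So we can choose first a finite set $L\subseteq\{k:S_k(\sigma)>0\}$, and then a rational $\omega\in(0,1]$, such that
\begin{equation}\label{loc}
\sum_k\omega_ka_kS_k<c\qquad\text{and}\qquad\min_{k\in L}S_k>\omega
\end{equation}
at time $\sigma$. There are countably many pairs $(L,\omega)$. Hence one deterministic pair works on an $\mathcal F_\sigma$-measurable event of positive probability. We condition on this event and take $\sigma$ as the new time origin.

Let $\tau$ be the first time at which \eqref{loc} fails or $\int_0^t\ip S{\varphi^2}ds$ reaches $1$. Then $0<\tau\le1$, condition (C) holds, and $\ip S\varphi\le c/\omega$ on $[0,\tau]$.

\emph{Step 2: Conditions (A) and (B).} Using $\sum_\ell\sqrt{X_\ell Y_\ell}=1-H/2$ and \eqref{elem}, we compute
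\begin{align*}
[Z_k]'&=\sum_{\ell\ne k}\big(\sqrt{X_kX_\ell}-\sqrt{Y_kY_\ell}\big)^2=H_k+\sqrt{X_kY_k}\,H-Z_k^2\ \ge\ H_k-2S_kH,\\
[Q_k]'&=4X_kY_k\sum_\ell\big(\sqrt{Y_kX_\ell}-\sqrt{X_kY_\ell}\big)^2=4X_kY_k\big(H_k+\sqrt{X_kY_k}\,H\big)\ \le\ S_kZ_k^2+S_k^3H .
\end{align*}
Also $[X_k]'+[Y_k]'\le S_k$, so (A) holds. Since $\kappa_1(X)$ is bounded on $[0,\tau]$, the Cauchy--Schwarz inequality and \eqref{elem} give
\[
\sum_k|b_k(X)-b_k(Y)|\le C\sum_k(k+1)|Z_k|\le C\sqrt{\ip S{\varphi^2}H}.
\]
Together with \eqref{uk}, this is (B) with $V=C\ip S{\varphi^2}$.

\emph{Step 3: Conclusion.} By Lemma~\ref{Lsched} and Proposition~\ref{Pcrit}, $X=Y$ on $[0,\tau]$. As $\tau>0$, this contradicts the definition of $\sigma$. So pathwise uniqueness holds.

By the Yamada--Watanabe theorem, weak existence and pathwise uniqueness imply that the solution is strong. See Kurtz (2007) for a version that covers infinite systems. Weak existence is part (a). \qed

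\section{Proof of Theorem~\ref{T2}}\label{sp2}

Throughout, $\alpha=\lambda=\gamma=0$ and $N=1$. The processes $X,Y$ are solutions with the same $W$, but their initial states may differ. We will show that if $H$ is of order $h$, then a type of frequency $s$ soon contributes almost $s\sqrt h$ to $H$ on average. There are of order $s^{-1/q}$ such types. For $s$ slightly below $h$, they contribute almost $h^{3/2-1/q}$ in total, which exceeds $h$ when $q<2$. Iteration then takes an arbitrarily small initial difference to a fixed size. The last step, a weak limit of perturbed pairs, is the usual one; compare Mueller, Mytnik and Perkins (2014).

\subsection{Square-root coordinates}

Each $X_k$ and each $Y_k$ is a nonnegative martingale, and so is absorbed at zero. Fix $k$, and put $\Delta=\sqrt{X_k}-\sqrt{Y_k}$ and $w=\sqrt{X_k}+\sqrt{Y_k}$. As long as $X_kY_k>0$, It\^o's formula shows that $\Delta$ and $w$ have the drifts
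\begin{equation}\label{dw1}
\frac\Delta{2(w^2-\Delta^2)}+\frac\Delta8\qquad\text{and}\qquad-\frac w{2(w^2-\Delta^2)}+\frac w8 ,
\end{equation}
and that
\begin{equation}\label{dw2}
[\Delta]'=\frac{H-\Delta^2}4,\qquad[w]'=1-\frac{H+w^2}4,\qquad[\Delta,w]'=-\frac{\Delta w}4 .
\end{equation}

\begin{definition}[The class $\mathcal A_k(K)$]
A process $\Theta$ belongs to $\mathcal A_k(K)$ if it is a bounded, nonnegative, continuous submartingale, its martingale part is a stochastic integral with respect to $(W_{k\ell})_{\ell\ne k}$, and $[\Theta]'\le K\Theta$.
\end{definition}

\begin{lemma}[Persistence]\label{Lpers}
\textup{(i)} $H_k\in\mathcal A_k(2)$.

\textup{(ii)} Let $B$ be a finite set, $\Theta_k\in\mathcal A_k(K)$ for $k\in B$, and $\Theta=\sum_{k\in B}\Theta_k$ with $\Theta(0)>0$. Then
\[
\PP\Big[\inf_{t\le T}\Theta(t)\le\Theta(0)/2\,\Big|\,\mathcal F_0\Big]\le\frac{48KT}{\Theta(0)} .
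\]
\end{lemma}

\begin{proof}
(i) Until $X_kY_k$ vanishes, $H_k=\Delta^2$ has nonnegative drift by \eqref{dw1}, and $[H_k]'=\Delta^2(H-\Delta^2)\le2H_k$. Afterwards $H_k$ coincides with one of the martingales $X_k,Y_k$, and $[H_k]'\le H_k$.

(ii) Each Brownian motion drives at most two summands. Hence $[\Theta]'\le2\sum_k[\Theta_k]'\le2K\Theta$. Apply It\^o's formula to the nonincreasing $C^2$ function $f(z)=((\Theta(0)-z)^+)^3$. For every stopping time $\rho\le T$ we get $\E[f(\Theta(\rho))\mid\mathcal F_0]\le6K\Theta(0)^2T$. Let $\rho$ be the minimum of $T$ and the hitting time of $\Theta(0)/2$.
\end{proof}

\subsection{Amplification by one type}

\begin{lemma}[Amplification]\label{Lamp}
For $p\in(1,2)$ there are constants $c\in(0,1)$ and $K<\infty$, depending only on $p$, with the following property. Let $0<s\le h\le c$. Suppose that $H(0)=h$ and that
\begin{equation}\label{near}
X_k,Y_k\in[(1-c)s,(1+c)s]
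\end{equation}
at time $0$. Let $\vartheta$ be the exit time of $H$ from $(h/4,\sqrt h)$. Then there is $\Theta_k\in\mathcal A_k(K)$ with
\[
\Theta_k(0)\ge c\,s\,h^{p/2}\qquad\text{and}\qquad\Theta_k(t)\le KH_k(t)+Ks\,e^{-ct/s}\quad\text{for }t\le\vartheta .
\]
\end{lemma}

\begin{proof}
All constants depend only on $p$.

\emph{Step 1: Two test functions.} Let $\theta=\frac12\sqrt{p-1}$ and $J=[e^{-\pi/(2\theta)},e^{\pi/(2\theta)}]$. Put $f(r)=r\cos^2(\theta\log r)$ on $J$. This function vanishes at the endpoints of $J$, is bounded away from zero on $[1,4]\subset J$, and satisfies
\begin{equation}\label{feq}
f''-\frac{f'}r+\frac{pf}{r^2}=\frac{2\theta^2}r,\qquad(f')^2\le Cf .
\end{equation}
Let $G(z)=(z^2+c_1h)^{p/2}$, with $c_1>0$ to be chosen. Differentiation gives
\begin{equation}\label{Geq}
G''>0,\qquad0\le zG'\le pG,\qquad zG'\ge pG-\frac{c_1h}{p-1}G'',\qquad(G')^2\le p^2(c_1h)^{p/2-1}G .
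\end{equation}

\emph{Step 2: The drift.} Put $z=\Delta/\sqrt s$ and $r=w/\sqrt s$. Let $0<z_0\le\frac14\min J$. Let $\tau_k$ be the minimum of $\vartheta$ and the first time at which $r\in\partial J$ or $|z|=z_0$. If $c$ is small compared with $z_0$, then $|z(0)|<z_0$ and $r(0)\in[1,4]$. Up to time $\tau_k$ we have $X_kY_k>0$. By \eqref{dw1} and \eqref{dw2}, $s$ times the drift of $G(z)f(r)$ equals
\[
\frac{H-\Delta^2}8G''f+\frac{zG'f-rGf'}{2(r^2-z^2)}+\frac12\Big(1-\frac{H+sr^2}4\Big)Gf''+\frac s8\big(zG'f+rGf'-2zrG'f'\big).
\]
Here $H-\Delta^2\ge h/4-sz_0^2\ge h/8$, and $2(r^2-z^2)\ge(\min J)^2$. Take $c_1=(p-1)(\min J)^2/64$. By \eqref{Geq}, the first term then pays for replacing $zG'$ by $pG$ in the second. So by \eqref{feq} the expression is at least
\[
G\Big(\frac{pf-rf'}{2(r^2-z^2)}+\frac{f''}2-C(H+s)\Big)\ge G\Big(\frac{\theta^2}r-C\big(z_0^2+\sqrt h\big)\Big),
\]
where $C$ does not depend on $z_0$. Fix $z_0$ small. For small $h$, the right-hand side is then at least $c_2Gf$ for some $c_2>0$. Hence
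\[
\Theta_k(t):=s\,e^{-c_2t/s}\,G(z(t))f(r(t)),\qquad t\le\tau_k,
\]
has nonnegative drift. Also $\Theta_k(0)\ge csh^{p/2}$ if $c$ is small.

\emph{Step 3: The quadratic variation.} For $t\le\tau_k$, \eqref{dw2}, \eqref{feq} and \eqref{Geq} give
\[
[\Theta_k]'\le2s\,e^{-2c_2t/s}\big(H(G')^2f^2+G^2(f')^2\big)\le C\Theta_k .
\]
We used that $f$ and $G$ are bounded there, and that $Hh^{p/2-1}\le h^{(p-1)/2}\le1$.

\emph{Step 4: Continuation.} If $|z(\tau_k)|=z_0$, then $H_k(\tau_k)=sz_0^2$, and we set
\[
\Theta_k(t)=\frac{\Theta_k(\tau_k)}{sz_0^2}\,H_k(t),\qquad t\ge\tau_k .
\]
The prefactor is at most $C$. In all other cases we keep $\Theta_k$ constant after $\tau_k$. That constant is zero unless $\tau_k=\vartheta$. By Lemma~\ref{Lpers}(i), the process has all the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

As $1-1/q<1/2$, we can fix $p\in(1,2)$ and $\delta\in(0,1/2)$ with
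\begin{equation}\label{expo}
\Big(1+\frac52\delta\Big)\Big(1-\frac1q\Big)+\frac p2<1-\delta .
\end{equation}
Let $c$ and $K$ be as in Lemma~\ref{Lamp}. Fix two indices at which $x$ is positive. We consider pairs with $X(0)=x$ and $Y(0)=y$, where $y$ differs from $x$ at these two indices only. Constants will not depend on $y$. The paths are continuous in $\ell^1$ by Scheff\'e's lemma, so $H$ is continuous. Let $\rho(h)=\inf\{t:H(t)\ge h\}$.

\emph{Step 1: From one scale to the next.} We claim that for all sufficiently small $h>0$ with $h\ge H(0)$, and for $\bar h=h^{1-\delta}$,
\begin{equation}\label{step}
\PP\big[\rho(h)\le h^{1+3\delta},\ \rho(\bar h)>\bar h^{1+3\delta}\big]\le Ch^{\delta/2}.
\end{equation}
Put $s=h^{1+5\delta/2}$ and $T=h^{1+2\delta}$. Let $B_0$ be the set of $k$ with $x_k=y_k$ and $|x_k-s|\le cs/2$. The assumption on $x$ gives $|B_0|\ge s^{-1/q}/C$, and clearly $s|B_0|\le2$.

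By Doob's inequality, a given $k\in B_0$ violates \eqref{near} at some time up to $h^{1+3\delta}$ with probability at most $Ch^{1+3\delta}/s=Ch^{\delta/2}$. Let $B$ be the set of $k\in B_0$ that satisfy \eqref{near} at time $\rho(h)$. By Markov's inequality,
\[
\PP\big[\rho(h)\le h^{1+3\delta},\ |B|<|B_0|/2\big]\le Ch^{\delta/2}.
\]

Now work on the event $\{\rho(h)\le h^{1+3\delta},\,|B|\ge|B_0|/2\}$. Condition on $\mathcal F_{\rho(h)}$ and take $\rho(h)$ as the time origin, so that $H(0)=h$. Let $\Theta=\sum_{k\in B}\Theta_k$, with $\Theta_k$ from Lemma~\ref{Lamp}. Then $\Theta(0)\ge s^{1-1/q}h^{p/2}/C$. By \eqref{expo}, the ratio of this bound to $\bar h$ tends to infinity as $h\to0$.

Apply Lemma~\ref{Lpers}(ii) to $\Theta$, and also to a finite sum of the $H_k$ whose initial value is at least $h/2$. Outside an event of conditional probability at most $CT/h=Ch^{2\delta}$, we have $\Theta>\Theta(0)/2$ and $H>h/4$ on $[0,T]$. Suppose that in addition $H<\bar h$ on $[0,T]$. Then $\vartheta>T$, and Lemma~\ref{Lamp} gives
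\[
\Theta(0)/2\le\Theta(T)\le K\bar h+2K\exp(-ch^{-\delta/2}).
\]
This is impossible for small $h$. So, in the original time, $\rho(\bar h)\le h^{1+3\delta}+T$. For small $h$ this is at most $h^{1+2\delta-3\delta^2}=\bar h^{1+3\delta}$, which proves \eqref{step}.

\emph{Step 2: Iteration.} Define $h_j$ recursively by $h_j^{1-\delta}=h_{j-1}$. Choose $h_0\in(0,1)$ so small that \eqref{step} applies to all $h\le h_0$, and that $C\sum_jh_j^{\delta/2}\le1/2$. For large $j$, move mass between the two chosen coordinates of $x$ to obtain a state $y^j$ for which $H(0)=h_j$. Then $y^j\to x$ in $\ell^1$.

Couple a solution from $x$ and a solution from $y^j$ so that they share $W$ and are conditionally independent given $W$. This is the construction in the Yamada--Watanabe theorem, and it yields two solutions $X^j,Y^j$ with a common filtration; see Kurtz (2007). Applying \eqref{step} to $h_j,\dots,h_1$, we find that each of these pairs satisfies
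\begin{equation}\label{sep}
\PP\Big[\sup_{t\le1}H(t)\ge h_0\Big]\ge\frac12 .
\end{equation}

\emph{Step 3: Passage to the limit.} All coordinates of $(X^j,Y^j,W)$ are martingales whose quadratic variations have density at most $1$. The tail sums $\sum_{k>n}X^j_k$ and $\sum_{k>n}Y_k^j$ are nonnegative martingales. Their initial values tend to zero as $n\to\infty$, uniformly in $j$, and by the maximal inequality so do their suprema, in probability. Hence the laws of $(X^j,Y^j,W)$ are tight in the space of continuous paths, with the $\ell^1$-topology on $\Sx$ and the product topology for $W$.

Let $(X,Y,W)$ be a limit point, with the filtration it generates. Then $X(0)=Y(0)=x$. By uniform integrability, the martingale properties pass to the limit. So do the covariations of the $W_{k\ell}$, the identities
\[
[X_k]'=X_k(1-X_k),\qquad[X_k,W_{k\ell}]'=\sqrt{X_kX_\ell},
\]
and their analogues for $Y$. Thus $W$ is again a family of Brownian motions as in \eqref{SDE}, and the martingale $X_k-\sum_{\ell\ne k}\int\sqrt{X_kX_\ell}\,dW_{k\ell}$ has zero quadratic variation. So $X$, and likewise $Y$, is a solution driven by $W$. The event in \eqref{sep} is closed, and hence has probability at least $1/2$ in the limit. On this event $X\ne Y$. \qed

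\section{Proof of Theorem~\ref{T3}}\label{sp3}

We apply Proposition~\ref{Pcrit} with all indices active at all times. Then \eqref{D1} and \eqref{D2} are trivial. For two solutions with the same $W$, the triangle inequality and \eqref{elem} give
\begin{align*}
[Q_k]'&=4X_kY_k\big|\sqrt{Y_k}\,g_k(X)-\sqrt{X_k}\,g_k(Y)\big|^2\le2S_kZ_k^2|g_k(X)|^2+2S_k^3|g_k(X)-g_k(Y)|^2,\\
H_k|g_k(X)|^2&\le2[Z_k]'+2S_k|g_k(X)-g_k(Y)|^2 .
\end{align*}

Fix $y\in E$, and let $L=\{k:y_k>0\}$. In a neighbourhood of $y$, the $b_k$ and $g_k$ are bounded and Lipschitz with respect to $\sqrt H$, and $|g_k|$ is bounded away from zero for $k\notin L$. So (A) holds with some $M$ while $X$ and $Y$ stay in this neighbourhood. Let $c=1/(20M^2)$ and $a_k=d/c$. Then (B) holds with a constant $V$. Choose $\omega$ so small that \eqref{loc} holds for $X=Y=y$. By continuity there is a relatively open set $O_y\ni y$ such that (A), (B) and (C) hold while $X$ and $Y$ stay in its closure in $E$.

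Countably many of the sets $O_y$ cover $E$. Suppose that two solutions with the same initial state separate at a time $\sigma$ which is finite with positive probability. Then $X(\sigma)=Y(\sigma)$ lies in one fixed $O_y$ with positive probability. Condition on this event and restart at $\sigma$. Let $\tau>0$ be the minimum of $1$ and the first exit time of $X$ or $Y$ from $O_y$. Proposition~\ref{Pcrit} gives $X=Y$ on $[0,\tau]$, a contradiction. \qed

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Athreya, S. R., Barlow, M. T., Bass, R. F. and Perkins, E. A. (2002). Degenerate stochastic differential equations and super-Markov chains. \emph{Probab. Theory Related Fields} \textbf{123} 484--520.
\item Audiffren, J. and Pardoux, E. (2013). Muller's ratchet clicks in finite time. \emph{Stochastic Process. Appl.} \textbf{123} 2370--2397.
\item Az\'ema, J. and Yor, M. (1979). Une solution simple au probl\`eme de Skorokhod. \emph{Lecture Notes in Math.} \textbf{721} 90--115.
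\item Da Prato, G. and Zabczyk, J. (1992). \emph{Stochastic Equations in Infinite Dimensions}. Cambridge Univ. Press.
\item Dawson, D. A. (1993). Measure-valued Markov processes. \emph{Lecture Notes in Math.} \textbf{1541} 1--260.
\item Dawson, D. A. and Li, Z. (2012). Stochastic equations, flows and measure-valued processes. \emph{Ann. Probab.} \textbf{40} 813--857.
\item DeBlassie, D. (2004). Uniqueness for diffusions degenerating at the boundary of a smooth bounded set. \emph{Ann. Probab.} \textbf{32} 3167--3190.
\item Ethier, S. N. and Shiga, T. (2000). A Fleming--Viot process with unbounded selection. \emph{J. Math. Kyoto Univ.} \textbf{40} 337--361.
\item Guasoni, P. and Mayerhofer, E. (2026). Stochastic differential equations on the simplex. arXiv:2611.27309.
\item Haigh, J. (1978). The accumulation of deleterious genes in a population---Muller's ratchet. \emph{Theoret. Population Biol.} \textbf{14} 251--267.
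\item Heinzel, C. S., Pfaffelhuber, P. and Wakolbinger, A. (2026). A small noise approximation for Muller's ratchet. arXiv:2606.15842.
\item Kurtz, T. G. (2007). The Yamada--Watanabe--Engelbert theorem for general stochastic equations and inequalities. \emph{Electron. J. Probab.} \textbf{12} 951--965.
\item Mariani, M., Pardoux, E. and Velleret, A. (2020). Metastability between the clicks of Muller's ratchet. arXiv:2007.14715.
\item Mueller, C., Mytnik, L. and Perkins, E. (2014). Nonuniqueness for a parabolic SPDE with $\frac34-\eps$-H\"older diffusion coefficients. \emph{Ann. Probab.} \textbf{42} 2032--2112.
\item Muller, H. J. (1964). The relation of recombination to mutational advance. \emph{Mutat. Res.} \textbf{106} 2--9.
\item \emph{Pathwise nonuniqueness among nonnegative solutions to the density SPDE of super-Brownian motion} (2026). Preprint, arXiv:2612.17220.
\item Pfaffelhuber, P., Staab, P. R. and Wakolbinger, A. (2012). Muller's ratchet with compensatory mutations. \emph{Ann. Appl. Probab.} \textbf{22} 2108--2132.
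\item Shiga, T. and Shimizu, A. (1980). Infinite-dimensional stochastic differential equations and their applications. \emph{J. Math. Kyoto Univ.} \textbf{20} 395--416.
\item Swart, J. M. (2002). Pathwise uniqueness for a SDE with non-Lipschitz coefficients. \emph{Stochastic Process. Appl.} \textbf{98} 131--149.
\item Xiong, J. and Xu, W. (2026). Pathwise uniqueness for cyclically catalytic branching diffusions. arXiv:2607.22220.
\item Yamada, T. and Watanabe, S. (1971). On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} \textbf{11} 155--167.
\end{list}}

\end{document}
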